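# Type-III Order Induced by Vacancies in a Diluted fcc Ising Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nearest-neighbour Ising antiferromagnet on the fcc lattice with a small quenched concentration $q$ of vacancies. The Monte Carlo phase diagram of this model contains a single antiferromagnetic region, identified with type-I order. We prove that this region divides in two. Clusters of five vacancies liberate spins whose entropy favours type-III order, while thermal excitations favour type I. The balance is set by
$$\Delta=8\ln(10/9)\,q^5-4q\,e^{-12/T}-e^{-16/T},$$
which changes sign at $T_*\simeq3/\ln(1/q)$. For $T\ge\sqrt q$ and arbitrary boundary conditions, the selected order extends over distances larger than any fixed power of $1/\max(q,e^{-2/T})$. Order of strictly infinite range is not proved.

## I. Introduction

Magnetic semiconductors such as $\mathrm{Zn}_{1-p}\mathrm{Mn}_p\mathrm{Te}$ are frustrated antiferromagnets whose spins occupy a random fraction $p$ of an fcc lattice. At high concentration, neutron scattering finds "type-III" order in them [1]. Their simplest caricature is the Ising model
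$$H=\sum_{\langle i,j\rangle}\epsilon_i\epsilon_js_is_j,\tag{1}$$
where the $\epsilon_i$ are independent and equal 1 with probability $p$, and 0 with probability $q=1-p$.

Wengel, Henley and Zippelius [2] simulated this model. They found a spin glass below $p\approx0.75$ and one antiferromagnetic (afm) region above. They probed the latter at the "type-I" wave vectors, which are the ones selected by thermal fluctuations at $p=1$. Later simulations supported the spin glass transition at $p=0.4$ [3] and examined weak dilution in a magnetic field [4]. We know of no earlier determination, numerical or analytical, of the order that dilution itself selects in (1).

We show that dilution selects type III, and that at small $q$ it overrules the thermal selection on cooling. The type-I order parameter of Ref. [2] then drops to nearly zero.

Section II describes the competing states and states the theorem. Section III reduces the model to a local free energy for configurations without small excitations. Section IV computes the stacking dependence of this free energy. Section V controls its random part and completes the proof. Section VI compares the result with simulation and experiment.

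## II. Theoretical background

### A. Pure fcc Ising antiferromagnet

The sites are the points of $\mathbb Z^3$ with even coordinate sum. Each unit cube, or *cell*, contains four mutually adjacent sites and carries one bond on each face. Up to a constant, the pure energy is $\frac14\sum_tS_t^2$, where $S_t$ is the spin sum of cell $t$. A cell with $S_t\ne0$ is a *defect* and costs at least 1.

Up to a permutation of the axes, the configurations without defects are [5]
$$g(x)=(-1)^{x_1}\xi(x_3),\qquad\xi:\mathbb Z\to\{\pm1\}.\tag{2}$$
We call them ground states, also when $q>0$, and say that (2) is *layered along axis 3*. Every spin has eight antiparallel and four parallel neighbours. All bonds within a plane $x_3=\text{const}$ are antiparallel.

- The six **type-I** states have $\xi(n+2)=\xi(n)$, with wave vectors like $(\pi,0,0)$.
- The twelve **type-III** states have $\xi(n+2)=-\xi(n)$, with wave vectors like $(\pi,0,\pi/2)$.

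The six sites around a point with odd coordinate sum form an octahedron. It is of *kind III* if some antipodal pair has opposite spins, and of *kind I* otherwise. In (2), its kind records whether $\xi(n-1)\ne\xi(n+1)$, where $n$ is the height of its centre.

Low-temperature series favour type I [6,7]. Bricmont and Slawny [8] developed a rigorous theory of this sort of selection for models without quenched disorder.

### B. Weak dilution: selection and random fields

Ordering by dilution goes back to Villain *et al.* [9]. For vector spins, Henley [10] showed that dilution and temperature select different states; see also Ref. [11]. That mechanism tilts the spins around a vacancy, which Ising spins cannot do. Here the selection first appears at order $q^5$.

Pairs of vacancies also act as a random field on the stacking [2,12]. This field has strength of order $q$, much larger than the selection. A proof must therefore control it as well as compute the mean free energy.

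### C. Phase diagram at weak dilution

Put $\beta=1/T$ and
$$y=e^{-2\beta},\qquad\delta=\max(q,y),\qquad\Gamma=q^5+qy^6+y^8,$$
$$\Delta=8\ln(10/9)\,q^5-4qy^6-y^8.\tag{3}$$
The *selected* states are those of type III if $\Delta>0$, and those of type I if $\Delta<0$. Brackets $\langle\cdot\rangle$ and $[\cdot]$ denote thermal and disorder averages.

**Theorem.** *For every integer $N\ge1$ there is $\delta_0>0$ with the following property. Suppose that*
$$\delta\le\delta_0,\qquad T\ge\sqrt q,\qquad|\Delta|\ge\delta^{1/4}\Gamma.\tag{4}$$
*Let $\Lambda$ be a cube whose side $M$ is the least power of two above $\delta^{-6N-22}$. With probability at least $1-\delta$ over the vacancies, the following holds for every boundary condition, with Gibbs probability at least $1-e^{-M}$.*

*After changing at most $\delta^{1/6}M^3$ spins, the configuration coincides with a selected state in all but a fraction $\delta$ of the cubes of side $\lfloor\delta^{-N}\rfloor$ in $\Lambda$.*

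The state may vary from cube to cube. Let $G(x)$ be the average of $g(0)g(x)$ over the selected states. Let $m^2$ be the second moment of the type-I staggered magnetization per site, as in Ref. [2].

**Corollary.** *Under (4), on every periodic lattice of even side $L\ge2M$,*
$$\big|[\langle\epsilon_0\epsilon_xs_0s_x\rangle]-G(x)\big|\le C\delta^{1/6}\qquad\text{for }|x|\le\delta^{-N}/4,$$
*where $C$ depends only on $N$. If $\Delta>0$, then also $m^2\le C\delta^{1/6}$.*

The first two terms of (3) cancel at
$$T_*(q)=\frac{12}{4\ln(1/q)-\ln\big(2\ln(10/9)\big)}.\tag{5}$$
There $y$ is of order $q^{2/3}$, so $y^8/q^5=O(q^{1/3})$ and $\delta^{1/4}=O(q^{1/6})$. Hence, for small $q$ and a small constant $T_0$, conditions (4) hold in the following two ranges.

| Temperature | Order | Second-neighbour correlation |
|---|---|---|
| $\sqrt q\le T\le T_*-q^{1/7}$ | type III | $1/3+O(\delta^{1/6})$ |
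| $T_*+q^{1/7}\le T\le T_0$ | type I | $1+O(\delta^{1/6})$ |

## III. Technicalities

### A. Conventions

Vacant sites receive uncoupled dummy spins, and defects are defined using all spins. Distances are in the maximum norm. A *slab* is a layer of cells between two neighbouring coordinate planes.

We fix constants in the following order:
$$N'=6N+22,\qquad K=5N',\qquad R=12K+2N',$$
then a large $n_0\ge R$, then a large $r$, and finally $\delta_0$. The constants $C_1,C_2$ depend only on $R$. Other constants may depend on $n_0$ and $r$ too. From (4), for small $\delta$,
$$1\le\beta\le\delta^{-1},\qquad|\Delta|/2\ge\beta\delta^{10}.\tag{6}$$

Let $\omega^F$ be the configuration $\omega$ with the spins in a finite set $F$ reversed. For a vacancy set $V$, the *cost* of $F$ is
$$c_V(F)=\tfrac12\big(H(\omega^F)-H(\omega)\big),$$
so its Boltzmann factor is $y^{c_V(F)}$. Without vacancies we write $c(F)$.

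Call a cell *$F$-odd* if it contains an odd number of sites of $F$. The sites of a slab project bijectively onto $\mathbb Z^2$, and a nonempty finite subset of $\mathbb Z^2$ has at least four odd corner squares. Thus every slab meeting $F$ contains at least four $F$-odd cells. A connected $F$ of diameter $d$ therefore has at least $4(d+2)$ of them.

A site is *clean* if it belongs to no defect of $\omega$. For connected $F$ consisting of clean sites, the $F$-odd cells become defects, so
$$c(F)\ge2(d+2).\tag{7}$$

### B. Rigidity of the ground states

In a cell that is not a defect, the two parallel bonds lie on opposite faces. Their normal direction is the *orientation* of the cell. The orientations determine the spins up to a global sign. In (2), each horizontal slab has a common orientation, 1 or 2, and these can be chosen freely. A *move* changes the orientation of one slab of a layered state.

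**Lemma 1.** *Consider a cube of $\ell^3$ cells.*

*(a) If $\omega$ has $n$ defects there, some layered state has the same orientation as $\omega$ in all but $15n\ell$ cells.*

*(b) If the orientations of two layered states differ in $t>0$ cells, then $t\ge\ell^2$, and at most $2t/\ell^2$ moves connect them.*

*Proof.* (a) A *rod* is a full line of cells in direction $a$, all of orientation $a$. Neighbouring cells share a bond, so the property of having orientation $a$ propagates along a defect-free line in direction $a$. Thus the rods, which are disjoint, cover all but a fraction $\theta=3n/\ell^2$ of the cube.

Read axis labels modulo 3. A slab normal to $a$ cannot contain rods of both other directions. Let $A_a$ be the set of those slabs which contain rods of direction $a+1$, and let $\alpha_a$ be their fraction. Rods of direction $a$ cover at most a fraction $\alpha_{a-1}(1-\alpha_{a+1})$.

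No rod meets $A_1\times A_2\times A_3$ or the product of the complements. Hence
$$\alpha_1\alpha_2\alpha_3+(1-\alpha_1)(1-\alpha_2)(1-\alpha_3)\le\theta .$$
Two of the $\alpha_a$ lie on the same side of $1/2$, so some $\alpha_a$ or $1-\alpha_a$ is at most $4\theta$. The rods of one direction, say 3, therefore cover at most a fraction $4\theta$. Give the slabs in $A_3$ orientation 1 and the other horizontal slabs orientation 2. This state disagrees with $\omega$ in at most $5\theta\ell^3$ cells.

(b) For a common layering axis the claim is immediate. Otherwise, let the axes be 3 and 2. Let the first state have $u$ slabs of orientation 2, and the second have $v$ slabs of orientation 3. Then $t\ge\max(u,v)\ell^2$, and $u+v$ moves connect them through the state with orientation 1 everywhere. ∎

### C. Droplets and background

Fix a selected state $g_*$. Until the end of Sec. V, configurations $s$ equal $g_*$ outside $\Lambda$. Following the strategy of Ref. [8], we separate the small excitations from the rest.

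**Lemma 2.** *For $r$ large enough, every $s$ can be written as $\omega^F$ so that:*

1. *$F$ consists of clean sites of $\omega$. Each component of $F$ has diameter at most $n_0$ and meets a defect of $s$.*
2. *Every defect of $\omega$ is a defect of $s$, and has more than $n_0$ defects of $\omega$ within distance $4r$.*

*Proof.* Take $r=2(n_0+1)b$, with $b$ so large that $b^2>15n_0(2r+1)$. Call a cell $t$ *quiet* if $s$ has at most $n_0$ defects within distance $r$ of it. Lemma 1(a) then supplies a ground state $g_t$ on this neighbourhood.

Among $n_0+1$ concentric shells of thickness $b$ between radii $r/2$ and $r$, one has no defect. It is a union of cubes of side $b$. By Lemma 1(b), $s$ and $g_t$ have equal orientations on each of these cubes. After choosing the sign of $g_t$, we have $s=g_t$ on the shell.

Let $D_t$ be the set inside the shell where $s\ne g_t$. Different components of $D_t$ share no cell, and their odd cells are defects of $s$. So there are at most $n_0$ components, each of diameter at most $n_0$. Those meeting $t$ are called *droplets*.

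If two quiet cells are within distance $r/4$, their ground states agree on a common cube of side $r/2$, apart from a number of sites bounded independently of $r$. For large $r$ they must then agree throughout that cube. Consequently two droplets are either equal, or disjoint and nonadjacent.

Let $F$ be the union of the droplets farther than $2r$ from all non-quiet cells, and put $\omega=s^F$. On each cell meeting $F$, $\omega$ agrees with a ground state. This proves (1) and the first part of (2).

Every defect farther than $3r$ from all non-quiet cells has been removed. Every defect within $r$ of a non-quiet cell remains. This proves the second part. ∎

We call $\omega$ the *background* of $s$. If $\omega$ has $n$ defects, choose a maximal family of them with mutual distances above $8r$. By (2),
$$\text{all defects lie within }8r\text{ of at most }n/n_0\text{ centres}.\tag{8}$$

A background is determined by its cells with $|S_t|=2$, because every nonempty finite set has odd cells. The number of backgrounds with $n$ defects is therefore at most
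$$(CM^3)^{n/n_0}\le e^{\beta n/4}.\tag{9}$$
Here we took $n_0\ge48N'$ and used $2\beta\ge\ln(1/\delta)$.

### D. Local free energy

Let $\mathcal G_1$ be the event that every cube of side $\delta^{-1/10}$ near $\Lambda$ contains at most $K$ vacancies. Its complement has probability at most $CM^3(C\delta^{7/10})^{K+1}\le\delta/2$.

For a set $W$ of clean sites, let $Z_W$ be the sum of $y^{c_V(F)}$ over those $F\subset W$ whose components have diameter at most $n_0$. Define
$$\phi(X)=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\ln Z_Y .$$

**Lemma 3.** *On $\mathcal G_1$, uniformly over clean sets $W$ within distance $r$ of $\Lambda$,*
$$\ln Z_W=\sum_{X\subset W,\ \operatorname{diam}X\le R}\phi(X)+O(1).$$

*Proof.* Suppose that $i\in W'\subset W$ and that $W\setminus W'$ is farther than $R$ from $i$. We first show
$$\ln\frac{Z_W\,Z_{W'\setminus i}}{Z_{W\setminus i}\,Z_{W'}}=O(y^{4N'}).\tag{10}$$
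We use a two-replica exchange, as in disagreement percolation [13].

Numerator and denominator are sums over pairs $(F_1,F_2)$. Consider the component of $i$ in $F_1\cup F_2$, possibly empty. If it stays within distance $R$ of $i$, exchange $F_1$ and $F_2$ on it. This is a weight-preserving bijection between such pairs in the numerator and in the denominator.

Every other pair contains a chain of components of $F_1$ and $F_2$ leading from $i$ to distance above $R$. Stopping the chain there leaves a bounded number of possibilities. By (7), its pure cost is at least $2R$. Each vacancy removes at most 12 bonds in each replica, so its actual cost is at least $2R-24K=4N'$. The probability that prescribed components occur is at most the product of their Boltzmann factors. This proves (10).

Now add the sites of $W$ one at a time. By (10), the increment of $\ln Z$ at $i$ can be computed using only the earlier sites within distance $R$. It then equals the sum of $\phi(X)$ over sets $X$ made of $i$ and such sites. If $\operatorname{diam}X>R$, then $\phi(X)$ is a signed sum of boundedly many expressions (10) and can be dropped. The total error is $O(M^3y^{4N'})=O(1)$. ∎

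Define
$$u_i(\omega)=\frac\beta2\sum_{j\sim i}(1-\epsilon_i\epsilon_j)\omega_i\omega_j+\sum_{\substack{X\ni i\ \text{clean}\\ \operatorname{diam}X\le R}}\frac{\phi(X)}{|X|}.\tag{11}$$
This depends only on the bond products and vacancies within distance $R+1$ of $i$. Always $|u_i|\le C_1\beta$, and $|u_i|\le C_1y$ if there is no vacancy within that distance. Hence
$$[|u_i|]\le C\beta\delta,\qquad\operatorname{Var}u_i\le C\beta^2\delta.\tag{12}$$

Let $P(\omega)$ be the Gibbs probability of having background $\omega$. Bound its numerator using Lemma 2, and bound the partition function below by $e^{-\beta H(g_*)}Z_\Lambda$, with $Z_\Lambda$ computed in $g_*$. If $\omega$ has $n$ defects, Lemma 3 gives, on $\mathcal G_1$,
$$P(\omega)\le\exp\Big(-\beta n+\sum_{i\in\Lambda}\big(u_i(\omega)-u_i(g_*)\big)+C\beta M^2\Big).\tag{13}$$

## IV. Selection of the stacking

### A. Cost of excitations

Throughout this section the background is a ground state (2). If a set $A$ contains $e_a$ antiparallel and $e_p$ parallel bonds, then
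$$c(A)=4|A|-2e_a+2e_p.$$
In particular, $c(A)$ is even.

We use the following facts about common neighbours.

- Adjacent sites have four, forming two adjacent pairs.
- Second neighbours have four, forming an equator of their octahedron.
- Other pairs have at most two, and if there are two they are adjacent.
- Three distinct sites have at most two.

An *afm square* is an equator of an octahedron with alternating spins. An octahedron of kind I has two afm squares, and one of kind III has one.

**Lemma 4.** *We have $c(A)\ge f(|A|)$, where $f(1),\dots,f(6)=4,6,8,8,10,10$ and $f(n)=12$ for $n\ge7$.*

*Proof.* Since $f$ is subadditive, we may assume that $A$ occupies $w$ consecutive horizontal planes. Write $c=c(A)=c_0+\dots+c_w$ as a sum over slabs. Each $c_j$ is an integer, at least 2. It suffices to show that $c\le10$ and $|A|\ge2$ imply $|A|\le c-4$.

Each plane is a square lattice. Suppose it contains $a$ sites of $A$, with $2b$ in-plane bonds leaving $A$. The numbers of its rows and columns met by $A$ sum to at most $b$. Thus $a\le b^2/4$.

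Each diagonal holds at most $b/2$ sites of $A$. Two parallel diagonals cannot both attain this value, since both would then contain the same corner of the occupied rows and columns.

A cell is $A$-odd exactly when one of its two horizontal bonds leaves $A$. So a slab costs at least the difference of the values of $b$ in its two planes, with equality if one plane is empty. Therefore $b$ is at most the total cost on either side of its plane.

Every rod meeting $A$ costs at least 1. If $A$ meets $\rho$ diagonals of a plane parallel to the rods of an adjoining slab, it meets at least $\rho+1$ of those rods. It follows that

- $a\le b/2$ next to a slab of cost 2;
- $a\le b-1$ next to a slab of cost at most 3.

There are four cases.

*$w=1$.* Here $c=2b$, and $a\le b^2/4$ suffices.

*$w=2$.* The two values of $b$ are $c_0$ and $c_2$. If $c_1\le3$, then $|A|\le c_0+c_2-2\le c-4$. Otherwise $c_0,c_2\le4$, so $|A|\le c_0+c_2\le c-4$.

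*$w=3$.* The outer planes hold at most $c_0-1$ and $c_3-1$ sites, and the middle plane has $b\le5$. If an inner slab costs 2, the middle plane holds at most two sites, and $|A|\le c_0+c_3\le c-4$. Otherwise the costs are $2,3,3,2$, and $|A|\le1+4+1$.

*$w=4$.* All slabs cost 2, and $|A|\le1+2+2+1$. ∎

For a set $F$ of occupied sites and $v\notin F$, let $h(v)$ be the number of antiparallel neighbours of $v$ in $F$ minus the number of parallel ones. Then
$$c_V(F)=c(F)-\sum_{v\in V}h(v),\qquad c(F\cup\{v\})=c(F)+4-2h(v).\tag{14}$$

An *afm cluster* is a set of occupied sites connected by antiparallel bonds. The cost of any set of occupied sites is the sum of the costs of its maximal afm clusters, plus twice the number of parallel bonds between them.

**Lemma 5.** *An afm cluster $F$ adjacent to at most $\kappa$ vacancies has at least the following cost.*

| $\kappa$ | 0 | 1 | 2 | 3 | 4 | 5 |
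|---|---|---|---|---|---|---|
| one site | 4 | 3 | 2 | 1 | 0 | −1 |
| two sites | 6 | 5 | 4 | 3 | 2 | 1 |
| three sites | 8 | 6 | 5 | 4 | 3 | 2 |
| four or more | 8 | 7 | 5 | 4 | 2 | 1 |

*For three sites and $\kappa=1$, equality holds exactly when $F$ and the vacancy form an afm square.*

*Proof.* For one or two sites, $h\le1$.

Three sites consist of a centre and two ends of the opposite sign. A site has $h=2$ only if it is adjacent to both ends and not to the centre. If the ends are nonadjacent, then $c=8$ and there is at most one such site, which completes an afm square. If they are adjacent, then $c=10$ and there are at most two such sites. This gives the third row and its equality case.

Now let $|F|\ge4$. Split the vacancies with $h\ge2$ into those on even planes and those on odd planes. Call these sets $W_1,W_2$, with sizes $w_1,w_2$. Neither contains a parallel bond. Adding either one to $F$, we get from (14) and Lemma 4
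$$c(F)-2\sum_{v\in W_\alpha}\big(h(v)-2\big)\ge c(F\cup W_\alpha)\ge f(4+w_\alpha).\tag{15}$$
The remaining vacancies have $h\le1$. Averaging (15) over $\alpha$ gives
$$c_V(F)\ge d(w_1)+d(w_2)-\kappa,\qquad d(w)=\tfrac12f(4+w)-w.$$
The values of $d(0),\dots,d(5)$ are $4,4,3,3,2,1$. This yields the last row, unless one $w_\alpha$ equals 5. In that case (15) for this set alone gives $c_V(F)\ge12-10=2$. ∎

### B. Results

**Proposition.** *For small $\delta$ and $T\ge\sqrt q$, every ground state $g$ satisfies*
$$[u_i(g)]=u^0+\sum_{O\ni i}\mu_{i,O}+\rho_i,\qquad|\rho_i|\le C\delta^{1/2}\Gamma.\tag{16}$$
*Here $u^0$ is independent of $i$ and $g$, and $O$ runs over octahedra. The term $\mu_{i,O}=O(\Gamma)$ depends only on the spins of $O$, and*
$$\sum_{i\in O}\mu_{i,O}=\text{const}+\Delta\cdot\mathbf 1\{O\text{ is of kind III}\}.$$
*Moreover, $\rho_i$ takes a single value on all type-I states and a single value on all type-III states.*

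*Proof.* The mean of the bond term in (11) is constant. The function $\phi(X)$ vanishes for disconnected $X$, and also when $|X|\ge2$ and $X$ contains a vacancy.

Single sites contribute a constant. So do bonds: the signs of the neighbours of a bond are fixed, up to relabelling, by whether it is parallel or antiparallel.

It remains to consider connected, occupied sets $X$ with $|X|\ge3$. A prescribed arrangement of $\kappa$ vacancies among their neighbours has probability $q^\kappa(1+O(q))$.

*At most four vacancies.* Put $Z(t)=\sum_{F\subset X}y^{c_V(F)}\prod_{i\in F}t_i$. Then
$$\phi(X)=\int_{[0,1]^X}\Big(\prod_{i\in X}\partial_i\Big)\ln Z(t)\,dt .$$
The integrand is $y^{c_V(X)}/Z$ plus a bounded number of products of derivatives of $Z$, divided by powers of $Z\ge1$. Each product is bounded by a constant times $y$ to the least total cost of a cover of $X$ by two or more afm clusters.

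Every such cover costs at least $10-2\kappa$. If it includes a cluster of two or more sites, this follows from Lemma 5. Otherwise it includes three distinct single sites. These have at most two common neighbours, so they cost at least $12-2\kappa-2$.

For $\kappa=2,3,4$, Lemma 5 now bounds the contributions by $O(q^2y^5)$, $O(q^3y^4)$ and $O(q^4y^2)$.

For $\kappa=1$, the contribution is $qy^6$ if $X$ is an afm square with one corner removed, up to errors $O(qy^7+q^2y^6)$. This gives $4qy^6$ per afm square.

For $\kappa=0$, each set of cost 8 contributes $y^8$, and the remainder is $O(y^{10}+qy^8)$. By Lemma 4 these sets have three or four sites. Those with four are the afm squares. Those with three are the antiparallel paths with nonadjacent ends. Every site is the centre of $\binom82-8=20$ such paths and an end of $8\cdot5=40$. The paths therefore contribute only to $u^0$.

*Five vacancies.* For $Y\subset X$, up to $O(y)$, $\ln Z_Y$ is determined by the minimum cost and the number of minimizers. By Lemma 5, a minimizer contains only sites with $c_V(\{i\})\le0$. So $\phi(X)=O(y)$ unless every site of $X$ has this property.

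Suppose it does. Then each site of $X$ has at least four of the five vacancies as antiparallel neighbours. All sites of $X$ have the same sign, and any two share at least three vacancies.

Take a path $j,i,k$ in $X$. A ground state has no triangle of equal spins, so $j$ and $k$ are nonadjacent. They have four common neighbours, namely $i$ and three vacancies. They are therefore antipodes in an octahedron of kind III, whose other three sites are vacant. In suitable coordinates,
$$i=(0,0,0),\qquad j,k=(\pm1,0,1),\qquad\text{vacancies at }(0,\pm1,1)\text{ and }(0,0,2).$$

Each of $j$ and $k$ needs one further vacancy, and $i$ needs two. Hence the last two vacancies are one of $(1,\pm1,0)$ and one of $(-1,\pm1,0)$. There are exactly four arrangements.

Any site adjacent to four of these five vacancies is adjacent either to both $(0,\pm1,1)$, or to $(0,0,2)$ and a vacancy at height zero. In both cases it belongs to the octahedron. Thus $X=\{j,i,k\}$.

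Each of these three spins costs nothing to reverse, but reversing two adjacent ones costs 2. There are five minimizers on $X$, three on each of $\{i,j\}$ and $\{i,k\}$, four on $\{j,k\}$, and two on each single site. Therefore
$$\phi(X)=\ln\frac{5\cdot2^3}{3\cdot3\cdot4}+O(y)=\ln\frac{10}9+O(y).$$
An octahedron of kind III contains two such triples, one of each sign. It gains $2\cdot4\ln(10/9)\,q^5$.

*Six or more vacancies.* These contribute $O(\beta q^6)=O(q^{11/2})$.

Assign the shares of the explicit square and triple terms to $\mu_{i,O}$. Kind III gains the triples and loses one afm square, which gives (3).

Every remainder is $O(\delta^{1/2}\Gamma)$. For the mixed terms, use
$$q^{1+4\lambda}y^{6(1-\lambda)}\le q^5+qy^6\qquad\text{with }\lambda=\tfrac14,\tfrac12,\tfrac34 .$$

Finally, all terms are covariant under lattice symmetries and spin reversal. These act transitively on pairs of a site and a type-I state, and on pairs of a site and a type-III state. This proves the last assertion. ∎

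## V. Antiferromagnetic order

### A. Control of the random field

Put
$$U_Q(\omega)=\sum_{i\in Q}\big(u_i(\omega)-[u_i(\omega)]\big).$$
We bound this for all backgrounds at once. The method is coarse-graining over dyadic scales, in the spirit of Fisher, Fröhlich and Spencer [14]. Lemma 1 supplies the coarse approximations.

**Lemma 6.** *For $n_0$ large, there is an event of probability at least $1-\delta$, contained in $\mathcal G_1$, on which every background with $n$ defects satisfies*
$$U_\Lambda(\omega)-U_\Lambda(g_*)\le\beta n/5+2\beta M^2 .$$

*Proof.* Consider the dyadic subcubes $Q$ of $\Lambda$ with side $\ell\ge\ell_0$, where $\ell_0$ is the least power of two above $\delta^{-1/20}$. Let $\mathcal G_2$ be the event that
$$|U_{Q\cap\Pi}(g)|\le\beta\delta^{1/50}\ell\tag{17}$$
for every such $Q$, every coordinate plane $\Pi$, and every ground state $g$ layered in planes parallel to $\Pi$.

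For given $Q$ and $\Pi$, only boundedly many slab patterns matter. The summands are bounded by $C\beta$ and obey (12). They split into boundedly many families of independent variables. Bernstein's inequality bounds the failure probability by
$$C\exp\big(-C^{-1}\min(\delta^{-24/25},\ \delta^{1/50}\ell)\big)\le C\exp(-C^{-1}\delta^{-3/100}).$$
There are only polynomially many conditions in $1/\delta$. Hence $\mathcal G_1\cap\mathcal G_2$ has probability at least $1-\delta$. We work on this event.

Let $Q^+$ be the concentric cube of side $2\ell$, and let $n(Q^+)$ count its defects. Let $g_Q$ approximate $\omega$ on $Q^+$ as in Lemma 1(a). Writing $\hat Q$ for the dyadic parent of $Q$,
$$U_\Lambda(\omega)=U_\Lambda(g_\Lambda)+\sum_{Q\ne\Lambda}\big(U_Q(g_Q)-U_Q(g_{\hat Q})\big)+\sum_{Q:\ \ell=\ell_0}\big(U_Q(\omega)-U_Q(g_Q)\big).\tag{18}$$

*Largest scale.* Summing (17) over planes bounds both $|U_\Lambda(g_\Lambda)|$ and $|U_\Lambda(g_*)|$ by $\beta M^2$.

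*Intermediate scales.* On $Q^+$, the orientations of $g_Q$ and $g_{\hat Q}$ differ in at most $90\ell\,n(\hat Q^+)$ cells. By Lemma 1(b), at most $45n(\hat Q^+)/\ell$ moves connect them. A move changes $u_i$ in only boundedly many planes, so by (17) it changes $U_Q$ by at most $C\beta\delta^{1/50}\ell$.

At each scale, a defect belongs to boundedly many $\hat Q^+$. The middle sum in (18) is therefore at most
$$C\beta n\,\delta^{1/50}\ln(1/\delta).$$

*Smallest scale.* A term of the last sum vanishes unless $Q^+$ contains a defect. This happens for at most $Cn$ cubes. By (8) and $\mathcal G_1$, at most $Kn/n_0$ vacancies lie within distance $R+1$ of these cubes. The bounds on $u_i$ show that the last sum is at most
$$C_2\beta Kn/n_0+C\beta\delta\ell_0^3n .$$

Choose $n_0\ge8C_2K$, and then take $\delta_0$ small. Since $\delta\ell_0^3=O(\delta^{17/20})$, the lemma follows. ∎

### B. Results

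*Proof of the theorem.* We work on the event of Lemma 6. Let $w$ count the octahedra in $\Lambda$ which, in $\omega$, are not of the selected kind.

Away from defects, $\omega$ is locally a ground state, so (16) applies. Away from the $w$ octahedra as well, it is locally a selected state, and $\rho_i$ equals its value in $g_*$. Near defects we use (12). Thus
$$\sum_{i\in\Lambda}\big([u_i(\omega)]-[u_i(g_*)]\big)\le-\big(|\Delta|-C\delta^{1/2}\Gamma\big)w+C\beta\delta n+C\beta M^2 .$$
Combining this with (4), (6), (13) and Lemma 6 gives
$$P(\omega)\le\exp\big(-\tfrac34\beta n-\beta\delta^{10}w+C\beta M^2\big).$$
Sum over backgrounds using (9). Since $\delta^{10}M^{1/2}\ge\delta^{-1}$,
$$P\big(n+w\ge M^{5/2}\big)\le2\exp\big(-\beta M^2(\delta^{-1}-C)\big).\tag{19}$$

Next we bound the droplets. Let $n(s)$ count the defects of $s$. On $\mathcal G_1$, at most $C\delta^{3/10}M^3$ vacancies meet $\Lambda$ or its boundary. Hence
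$$H(s)-H(g_*)\ge n(s)-C\delta^{3/10}M^3.$$
A configuration is determined by its cells with $|S_t|=2$, so
$$\sum_se^{-\beta n(s)/2}\le(1+y^{1/4})^{(M+1)^3}.$$
It follows that
$$P\big(n(s)\ge\delta^{1/5}M^3\big)\le\exp\big(-\beta\delta^{1/5}M^3/4\big).\tag{20}$$

Changing the boundary condition multiplies the probability of any event in $\Lambda$ by at most $e^{C\beta M^2}$. For every boundary condition, the two exceptional events (19) and (20) therefore have total probability below $e^{-M}$.

Outside these events, Lemma 2 gives $|F|\le Cn(s)\le\delta^{1/6}M^3$. Reverse the spins in $F$. The fraction of cubes of side $\lfloor\delta^{-N}\rfloor$ which then contain a defect or an octahedron of the wrong kind is at most
$$C\delta^{-3N}M^{-1/2}\le\delta.$$
In every other cube the configuration is layered, by Lemma 1(a), and its octahedra force the selected stacking. ∎

*Proof of the corollary.* Condition on the spins outside a cube $\Lambda$ of the periodic lattice, and apply the theorem. Divide $\Lambda$ into blocks of side 4. After the spin changes, all but a fraction $O(\delta)$ of the blocks lie at the centre of a perfectly ordered cube of side $\lfloor\delta^{-N}\rfloor$.

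In a selected state, the average of $g(i)g(i+x)$ over the sites $i$ of a block and over the cubic images of $x$ is $G(x)$. In a type-III state, each type-I staggered magnetization sums to zero over a block. Changed spins and vacancies contribute $O(\delta^{1/6})$. Both claims follow because the disorder-averaged measure is invariant under translations and the cubic group. ∎

## VI. Conclusion

The antiferromagnetic region of model (1) contains two different orders. At small vacancy concentration, cooling through the temperature (5) replaces type-I order by type-III order. The change comes from the entropy of three free spins, which outweighs the thermal excitations of afm squares. On both sides, the order withstands the much stronger random field over distances exceeding any fixed power of $1/\delta$.

Several questions remain open.

- We have not proved order of infinite range, and hence not a thermodynamic singularity near $T_*$. The Ding–Zhuang argument [15] and its extension [16] are natural tools. They would have to be adapted to states related by lattice rotations and selected only by fluctuations.
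- The narrow window around $T_*$ may contain other stackings.
- For $T<\sqrt q$, clusters of six or more vacancies may matter through their energy, and we have not classified them.
- The threshold $\delta_0$ is not explicit. We make no quantitative claim at $p=0.8$, and none about the spin glass transition.

For simulations, the result shows that the loss of type-I order need not mean the loss of antiferromagnetic order. The wave vector $(\pi,0,\pi/2)$ should be measured too, on lattices whose side is a multiple of four. The second-neighbour correlation, which falls from about 1 to about $1/3$, is a local test of the change.

The order selected by vacancies is the one observed in $\mathrm{Zn}_{1-p}\mathrm{Mn}_p\mathrm{Te}$ [1]. In that material the spins are vectors, and second-neighbour exchange is the usual explanation. The Ising model reaches the same structure with nearest-neighbour exchange and dilution alone.
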